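# Quantum phase transitions in periodically quenched systems at a size-independent driving frequency

Claude

*Autonomous unpublished manuscript*

**Abstract.** Switching periodically between two Hamiltonians reproduces the quantum phase transitions of their static mixture when the driving frequency exceeds the many-body bandwidth, which grows with the number of particles $N$. We prove that, for the Lipkin-Meshkov-Glick model and other collective-spin models, a frequency independent of $N$ suffices. For all small periods $\tau$ outside a set of Hausdorff dimension zero, and for all large $N$, every exact Floquet mode lies in a static energy window of width $O(\tau^2)$. The whole static spectrum is then reproduced to this order, which is optimal, and the absorbed energy per particle stays $O(\tau^2)$ forever. The exceptional set cannot be dropped: for a dense $G_\delta$ set of parameters in a region containing the critical point, resonances change the energy per particle by an amount of order one.

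## 1 Introduction

A many-body system can change its structure abruptly when a coupling is varied. The usual setting is a Hamiltonian

$$H_{\rm s}=(1-\xi)H_1+\xi H_2,\qquad 0\le \xi\le1, \tag{1}$$

whose two terms favor different phases. In the thermodynamic limit, a singularity of the ground state signals a ground-state quantum phase transition (GSQPT). A singularity of the level density signals an excited-state quantum phase transition (ESQPT) [1].

Sáiz *et al.* [2] proposed to study both by alternating $H_1$ and $H_2$ in time. They justified the method with the Baker-Campbell-Hausdorff (BCH) formula, for periods short compared with the inverse bandwidth, and tested it numerically on the Lipkin-Meshkov-Glick (LMG) model. For extensive Hamiltonians, their condition requires a driving frequency at least proportional to $N$. It therefore fails at any fixed frequency in the limit where the transitions become sharp.

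At a fixed frequency the quenched LMG model is a kicked top [3]. Its ESQPT has been analyzed with an approximate effective Hamiltonian [4]. Numerical studies indicate that it does not heat when the classical motion is regular [5,6], although resonances can strongly mix Floquet modes [7,8]. In particular, Sieberer *et al.* [6] found errors that remain small at arbitrarily long times and large sizes, and noted that their expansion lacks a rigorous justification. Floquet modes have also been ordered by their mean energy to define Floquet ground states [9], with numerical evidence for phase transitions in nonintegrable chains [10].

Rigorous results are more limited. Prethermalization theorems [11,12] bound heating for a time exponential in the frequency, and so do not control the exact Floquet modes as $N\to\infty$. Semiclassical theorems obtained by varying a parameter [13,14] concern eigenfunctions associated with Kolmogorov-Arnold-Moser (KAM) tori, and leave out the remaining ones.

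Does the full set of exact Floquet modes retain the static phase diagram at a fixed frequency? We show that it does for almost every small period, with the best possible error, and that "almost every" cannot be replaced by "every".

Section 2 describes the protocol and Section 3 the model. Section 4 states the results and applies them to both transitions, and Section 5 concludes. The two longer proofs are in Appendices A and B. Appendix C treats other models.

## 2 Floquet description of the protocol

We set $\hbar=1$. In each period $T$, the Hamiltonian is $H_2$ for a time $t_0=\xi T$ and $H_1$ for the rest. With $A=(1-\xi)H_1$ and $B=\xi H_2$, the one-period propagators starting at $t=0$ and at $t=t_0/2$ are

$$U=e^{-iTA}e^{-iTB},\qquad V=e^{-iTB/2}e^{-iTA}e^{-iTB/2}. \tag{2}$$

Let $\Phi_j$ be any orthonormal eigenbasis of $U$. The same Floquet modes at time $t_0/2$ are the eigenvectors $\Psi_j=e^{-iTB/2}\Phi_j$ of $V$.

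Define $A_\pm=e^{\pm iTB/2}Ae^{\mp iTB/2}$, $H_\pm=A_\pm+B$ and $H_*=(H_++H_-)/2$. Both $H_\pm$ are unitarily equivalent to $H_{\rm s}$. The energy of a mode averaged over a period is $\bar E_j=\langle\Psi_j|H_+|\Psi_j\rangle$. Since $V^\dagger A_-V=A_+$, we obtain

$$\bar E_j=\langle\Psi_j|H_*|\Psi_j\rangle,\qquad iV^\dagger\partial_TV=H_*+\tfrac12\left(V^\dagger H_-V-H_-\right). \tag{3}$$

Thus the mean energy is the speed at which an eigenphase moves when the period changes. Taylor's formula gives

$$\|H_*-H_{\rm s}\|\le \tfrac18T^2\,\|[B,[B,A]]\|. \tag{4}$$

In our regime the quasienergies fold of order $N$ times and no longer order the levels. Following Ref. [9], we label the modes by increasing $\bar E_j$ and use the operator

$$\bar H=\sum_j\bar E_j|\Psi_j\rangle\langle\Psi_j|.$$

The eigenvalues $E_j$ of $H_{\rm s}$ are also labeled increasingly. The largest energy change after $m$ periods, over all initial states, is

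$$\Delta_N(m)=\|V^{-m}H_{\rm s}V^m-H_{\rm s}\|.$$

## 3 Physical realization

Consider $N$ spins in the sector of total spin $S=N/2$, and put $\mathbf s=\mathbf S/S$. The LMG model of Ref. [2], with its frequency unit set to one, is

$$H_1=\tfrac12s_z,\qquad H_2=-s_x^2 .$$

These operators are intensive. The period for the extensive Hamiltonians $SH_1$ and $SH_2$ is

$$\tau=T/S .$$

The condition of Ref. [2] is $T\ll4$, that is, $\tau\ll8/N$. Here $\tau$ stays fixed as $N\to\infty$. Because $\|[s_x^2,[s_x^2,s_z]]\|\le4/S^2$, Eq. (4) gives

$$\|H_*-H_{\rm s}\|\le\tau^2. \tag{5}$$

The classical phase space is the unit sphere, with $\{x,y\}=z$ and cyclic permutations. With $a=(1-\xi)/2$, the classical Hamiltonian and its flow are

$$h=az-\xi x^2,\qquad \dot x=-ay,\quad \dot y=x(a+2\xi z),\quad \dot z=-2\xi xy. \tag{6}$$

The poles are critical points with energies $\pm a$. At the GSQPT, $\xi=1/5$, the south pole becomes a saddle and two minima of energy $E_*=-\xi-a^2/(4\xi)$ appear. The saddle produces the ESQPT at energy $-a$. For $0<\xi<1$, the only degenerate critical point is the south pole at $\xi=1/5$.

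We use the standard Berezin-Toeplitz calculus [15–17]. Put $\eta=1/S$, and let

$$\mathrm{Op}(f)=\frac{N+1}{4\pi}\int f(\mathbf n)\,|\mathbf n\rangle\langle\mathbf n|\,d\mathbf n$$

be the coherent-state quantization. A Toeplitz operator is a sequence with a norm-asymptotic expansion $X\sim\sum_j\eta^j\mathrm{Op}(f_j)$, where the $f_j$ are smooth. Its principal symbol is $f_0$. Polynomials in $\mathbf s$ are examples. The following facts hold uniformly for smooth families over compact parameter sets.

- **(T1)** Toeplitz operators form an algebra whose product acts locally on symbols. Principal symbols multiply, and that of $[X,Y]/(i\eta)$ is the Poisson bracket. The normalized trace tends to the spherical average of $f_0$. For Hermitian $X$, the extreme eigenvalues tend to the extrema of $f_0$.
- **(T2)** Conjugation by $e^{-itSX}$, with $X$ Hermitian and $t$ fixed, preserves this algebra and transports symbols locally along the classical flow. In particular, $V^\dagger XV$ has principal symbol $f_0\circ\phi$, where $\phi$ is the area-preserving map composed of the three classical flows in Eq. (2).
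- **(T3)** If $X,Y$ are Hermitian and the preimages of closed intervals $I,J$ under their principal symbols are disjoint, then $\mathbf 1(X\in I)\,\mathbf 1(Y\in J)=O(\eta^\infty)$. Here $\mathbf 1(\cdot)$ denotes a spectral projector.
- **(T4)** If the zero set of the principal symbol of a Hermitian $X$ is a regular circle, then every interval of length $C\eta$ near zero contains an eigenvalue, for some constant $C$. This follows from the Bohr-Sommerfeld rule.

## 4 Results

**Theorem 1.** *Fix $0<\xi_0<1/5$. There are constants $\tau_0,C>0$ such that, for each $\xi\in[\xi_0,1-\xi_0]$, there is a set $Z_\xi$ of Hausdorff dimension zero with the following property. If $\tau\in(0,\tau_0]\setminus Z_\xi$, $k\ge1$ and $N\ge N_0(\tau,\xi,k)$, then:*

*(a) every Floquet mode satisfies $\|\mathbf 1(|H_{\rm s}-\bar E_j|>C\tau^2)\Psi_j\|\le N^{-k}$;*

*(b) $\|\bar H-H_{\rm s}\|\le C\tau^2$, and hence $\max_j|\bar E_j-E_j|\le C\tau^2$;*

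*(c) $\Delta_N(m)\le2C\tau^2$ for all integers $m$.*

*For the remaining $\tau\in(0,\tau_0]$, statement (c) holds for $|m|\le N^k$ and large $N$.*

The admissible periods are thus longer by a factor of order $N$ than those of Ref. [2]. The constants $C$ and $\tau_0$ are uniform across the GSQPT. The theorem includes the modes at the ESQPT and those in chaotic layers. It is proved in Appendix A.

The order of the error cannot be improved.

**Theorem 2.** *For every $\tau>0$ and $\xi\in[0,1]$,*

$$\liminf_{N\to\infty}\,\max_j|\bar E_j-E_j|\ \ge\ \frac{a^2}{2}\int y^2\sin^2(\xi\tau x)\,\frac{d\mathbf n}{4\pi}. \tag{7}$$

*For $\tau\le1$, the right-hand side is at least $\xi^2(1-\xi)^2\tau^2/200$.*

*Proof.* By Eq. (3), the $\bar E_j$ are diagonal entries of $H_*$. Hence

$$\sum_j\bar E_j^2\le\operatorname{tr}H_*^2=\sum_jE_j^2-\tfrac14\operatorname{tr}(A_+-A_-)^2 .$$

By (T2), the principal symbol of $A_+-A_-$ is $-2ay\sin(\xi\tau x)$. All energies lie in $[-1,1]$, so $E_j^2-\bar E_j^2\le2|E_j-\bar E_j|$. Dividing by $N+1$ and using (T1) gives Eq. (7). The last claim follows because $\sin^2u\ge0.7u^2$ for $|u|\le1$ and the average of $x^2y^2$ is $1/15$. ∎

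We now apply Theorem 1 to the two transitions, taking $\tau\notin Z_\xi$. The order parameter proposed in Ref. [2] is the real part of $f_0=\langle\Phi_0|U^\dagger S_xU\,S_x|\Phi_0\rangle$. Evaluated in the mode of lowest mean energy, it obeys

$$\limsup_{N\to\infty}\left|\frac{\operatorname{Re}f_0}{S^2}-x_*^2\right|\le C'\tau,\qquad x_*^2=\max\left\{0,\,1-\frac{(1-\xi)^2}{16\xi^2}\right\}, \tag{8}$$

where $x_*^2$ is the static order parameter and $C'$ depends only on $\xi_0$.

To see this, note that $\|U^\dagger s_xU-s_x\|\le a\tau$, so $\operatorname{Re}f_0/S^2=\langle\Psi_0|s_x^2|\Psi_0\rangle+O(\tau)$. Put $b=\sqrt{1-x^2}$ and $b_*=\sqrt{1-x_*^2}$. Since $z\ge-b$,

$$h-\min h\ge\xi(b-b_*)^2\ge\tfrac{\xi}{4}(x^2-x_*^2)^2 .$$

Average this inequality over the Husimi distribution of $\Psi_0$. By (b) and Eq. (5), the left-hand side becomes $O(\tau^2)+o(1)$. The Cauchy-Schwarz inequality then gives Eq. (8).

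For the ESQPT, (b) shows that the number of mean energies within a distance $w$ of $-a$ lies between the static counts for $w-C\tau^2$ and $w+C\tau^2$. The logarithmic peak of the level density is therefore reproduced at every resolution $w\gg\tau^2$.

Finally, some periods must be excluded from Theorem 1.

**Theorem 3.** *There are $c,\tau_1>0$ and a dense $G_\delta$ subset of $(0,\tau_1)\times(0,1/4)$ such that every pair $(\tau,\xi)$ in it satisfies*

$$\limsup_{N\to\infty}\ \sup_m\Delta_N(m)\ge c .$$

The proof is in Appendix B. Since $c$ does not depend on $\tau$, statements (b) and (c) fail at such points when $\tau$ is small. By the last sentence of Theorem 1, this heating takes longer than any power of $N$. It also requires special sizes and initial states, so it is compatible with the numerical findings of Ref. [6]. A similar coexistence of typical stability with dense resonances was argued for driven systems with unbounded spectra in Ref. [18].

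## 5 Conclusions

Periodic quenches at a size-independent frequency reproduce the spectrum and the order parameter of the static LMG model, for exact Floquet modes and with no limit on the observation time. The spectral error is exactly of order $\tau^2$. The exceptional periods have dimension zero, but they cannot be removed.

The constants $\tau_0$ and $N_0$ are not explicit, and we make no claim about structure on energy scales below $\tau^2$. The proof uses the fact that an invariant circle divides a two-dimensional phase space. It covers other collective-spin models, but not short-range lattices.

## Appendix A: Applicability at a size-independent frequency

We first construct classical invariant circles at energy spacing $O(\tau^2)$. We then turn them into almost conserved projectors, and finally remove the periods at which levels on opposite sides resonate. The picture of KAM circles as quantum barriers goes back to Ref. [19], and the second step is related to quasimode constructions [20]. The third adapts the idea of separating levels by their speeds [13,14].

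### A.1 Classical barriers

Call a smooth $\phi$-invariant circle *Diophantine* if $\phi$ is smoothly conjugate on it to a rotation by a Diophantine angle.

We use the small twist theorem [21] in the following form. There are $r,\epsilon_0>0$ with this property. Suppose that a smooth embedding of the annulus $|\rho|\le1$ has the form

$$(\theta,\rho)\mapsto(\theta+\beta+\gamma\rho,\ \rho)+\gamma F(\theta,\rho),\qquad 0<\gamma\le1,\quad\|F\|_{C^r}<\epsilon_0,$$

and that every curve encircling the annulus meets its image. Then it has a Diophantine circle that is a graph over $\theta$.

**Lemma 1.** *There is $C_1\ge1$ such that the following holds for small $\tau$, uniformly in $\xi\in[\xi_0,1-\xi_0]$. Put $w=C_1\tau^2$. For every real $e$ there is a $\phi$-invariant open set $D$, bounded by finitely many disjoint Diophantine circles, with*

$$\{h\le e-w/2\}\subset D\subset\{h\le e+w/2\}.$$

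The set $D$ may be empty or the whole sphere.

*Proof.* For any $n$, truncating the symmetric BCH series gives a polynomial $g=h+O(\tau^2)$ whose time-$\tau$ flow differs from $\phi$ by $O(\tau^n)$ in $C^r$ [22]. Each term contains an even number of Poisson brackets, so $g$ is even in $x$ and in $y$.

*Step 1: gradient bound.* On the level $h=E$,

$$|\nabla h|^2=a^2+4\xi(az-E)-(2E-az)^2 .$$

This is concave in $z$, so it is smallest at an extreme value of $z$. There $xy=0$, by Eq. (6). It equals $a^2-E^2$ if $x=0$, and $4\xi(1-z^2)(E-E_*)$ if $y=0$. Let $d$ be the distance from $E$ to $\{a,-a,E_*\}$. On $y=0$ we have $|dh/dz|\le2$, so $1-z^2\ge d/2$. In both cases,

$$|\nabla h|\ge\sqrt\xi\,d .$$

Fix a large $L$, and choose $E=e+O(\tau^2)$ with $d\ge L\tau^2$. Then $|\nabla g|\ge\tau^2$ on $\{g=E\}$.

*Step 2: twist of $h$.* On an orbit of energy $E$,

$$\dot x^2=\xi^2(u_+-x^2)(x^2-u_-),$$

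where

$$\xi^2(u_++u_-)=-a^2-2\xi E,\qquad \xi^2u_+u_-=E^2-a^2,\qquad \xi^2(u_+-u_-)=2a\sqrt{\xi(E-E_*)}.$$

Let $M$ be the arithmetic-geometric mean. Gauss's formula for the complete elliptic integral gives the frequency

$$\omega=\begin{cases}\xi\,M\!\left(\sqrt{u_+-u_-},\sqrt{-u_-}\right),&|E|<a,\\[2pt] \xi\,M\!\left(\sqrt{u_+}+\sqrt{u_-},\,2(u_+u_-)^{1/4}\right),&E<-a.\end{cases}$$

Both arguments have positive $E$-derivative in the first case and negative $E$-derivative in the second. The partial derivatives of $M$ are positive. Hence the period $\mathcal T=2\pi/\omega$ satisfies $\mathcal T'(E)\ne0$, including in the limit at a nondegenerate extremum.

The same formulas, up to a constant factor, hold for the quartic oscillator $Y^2/5+\lambda X^2+X^4/20$. There $u_++u_-$ is constant and $u_+u_-$ decreases linearly with $E$, so the same conclusion follows.

*Step 3: twist of $g$.* We claim that $|\mathcal T'|\ge c>0$ on all closed orbits of $g$ for small $\tau$. Otherwise there is a sequence of orbits with $\tau\to0$ and $\mathcal T'\to0$. Pass to a subsequence along which $\xi$ and the orbits converge.

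If the limit is a regular orbit or a nondegenerate extremum, then $\mathcal T'$ tends to its value for $h$, which is nonzero. If the limit lies on a separatrix, the normal form at the saddle gives

$$\mathcal T=-F_1(E)\ln|E-E_{\rm sad}|+F_2(E),$$

with $F_1,F_2$ bounded in $C^1$ and $F_1$ bounded below by a positive constant. Then $|\mathcal T'|\to\infty$.

The remaining limit is the south pole at $\xi=1/5$. Use the canonical coordinates defined by $(x,y)=(X,Y)\sqrt{1-(X^2+Y^2)/4}$. By evenness,

$$g-g(0)=\left(\tfrac15+o(1)\right)Y^2+\lambda X^2+\left(\tfrac1{20}+o(1)\right)X^4+O(X^2Y^2+Y^4+X^6),$$

with $\lambda\to0$. Put $\epsilon=\max(|\lambda|^{1/2},|E-g(0)|^{1/4})$, and rescale $X$, $Y$ and the energy by $\epsilon$, $\epsilon^2$ and $\epsilon^4$. The rescaled orbits stay bounded. A subsequence of the rescaled Hamiltonians converges to the quartic oscillator, with $\lambda$ and the energy not both zero. That level has no degenerate critical point, so the previous cases bound the rescaled $|\mathcal T'|$ from below. The original derivative is larger by a factor $\epsilon^{-5}$. This proves the claim.

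*Step 4: invariant circles.* Each component of $\{g=E\}$ lies in an annulus $|g-E|\le c\tau^4$ on which $|\nabla g|\ge\tau^2/2$. Let $\theta$ be the angle variable of $g$, measured from a gradient line.

The coordinates $(\theta,g)$ are built from the gradient flow over distances $O(\tau^2)$ and from integrals of $1/|\nabla g|$ along algebraic curves of bounded length. Their derivatives of any fixed order, and those of their inverse and of $\omega$, are therefore bounded by powers of $1/\tau$. The exponents do not depend on $n$. Also $\mathcal T=O(\tau^{-2})$, so Step 3 gives $|\omega'|\ge c\tau^4$.

For a large $p$ independent of $n$, the function $\rho=[\omega(g)-\omega(E)]/\tau^p$ is thus a coordinate on a subannulus $|\rho|\le2$. There

$$\phi(\theta,\rho)=\left(\theta+\tau\omega(E)+\tau^{p+1}\rho,\ \rho\right)+O_{C^r}(\tau^{n-p'}),$$

with $p'$ independent of $n$. Choose $n>p+p'+1$. Area preservation on the sphere gives the intersection property, so the small twist theorem applies.

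Replace each boundary component of $\{g<E\}$ by the resulting circle to obtain $D$. The map $\phi$ preserves the orientations of the sphere and of each circle. It therefore preserves each side, and $\phi(D)=D$. ∎

### A.2 Quantum barriers

**Lemma 2.** *Fix a small $\tau_*$, a real $e$ and $k\ge1$, and put $w=C_1\tau_*^2$. For large $N$ there are a projector $P(\tau)$ and a unitary $W(\tau)$, commuting and real-analytic on $|\tau-\tau_*|\le N^{-3}$, such that*

$$\|W-V\|+\|\partial_\tau(W-V)\|\le N^{-k}, \tag{9}$$

$$\|\mathbf 1(H_{\rm s}\ge e+w)P\|+\|\mathbf 1(H_{\rm s}\le e-w)(1-P)\|\le N^{-k}. \tag{10}$$

*Proof.* Take $D$ from Lemma 1 at $\tau_*$. If its boundary $\Gamma$ is empty, take $W=V$ and $P=0$ or $1$. Suppose next that $\Gamma$ is one circle, on which $\phi$ acts as $\theta\mapsto\theta+\varpi$.

*Step 1: setting.* Put $\sigma=\tau-\tau_*$. Let $\mathcal A$ be the algebra of Toeplitz operators with symbols smooth in $\sigma$. Let $\mathcal I$ be the ideal of those whose principal symbol vanishes on $\Gamma$ at $\sigma=0$. Adjoints and conjugation by $V$ preserve $\mathcal I$.

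Choose a smooth function $q$, negative in $D$ and positive outside its closure, whose Hamiltonian vector field on $\Gamma$ is $\pm\partial_\theta$. Since $\phi$ preserves this field and the area, $q\circ\phi-q=O(q^2)$. Start with $Q=\mathrm{Op}(q)$, and define

$$R=V^\dagger QV-Q,\qquad Q_t=Q+tR\quad(0\le t\le1).$$

Then $R\in\eta\mathcal A+\sigma\mathcal A+\mathcal I^2$.

At $\sigma=0$, the principal symbol of $Q_t$ vanishes only on $\Gamma$, and simply. Division of symbols gives $\mathcal I=\eta\mathcal A+\sigma\mathcal A+\mathcal AQ_t$, uniformly in $t$. Commutators carry a factor $\eta$, so

$$\mathcal I^K=\sum_{i+j+l=K}\eta^i\sigma^j\mathcal AQ_t^l.$$

Consequently, if $X\in\mathcal I^K$ and $\psi$ is a unit eigenvector of $Q_t$ with eigenvalue $\mu$,

$$\|X\psi\|\le C_X(\eta+|\sigma|+|\mu|)^K. \tag{11}$$

*Step 2: improving $Q$.* We show by induction that $R\in\mathcal I^K$ can be achieved for every $K$, with $Q$ Hermitian and polynomial in $\sigma$. Suppose that

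$$R\equiv\sum_{i+j+l=K}\eta^i\sigma^jX_{ijl}Q^l \pmod{\mathcal I^{K+1}},$$

where only $l=0$ occurs if $K=1$. Let $f_{ijl}(\theta)$ be the principal symbol of $X_{ijl}$ on $\Gamma$ at $\sigma=0$, and let $\bar f_{ijl}$ be its mean. Since $\varpi$ is Diophantine, Fourier series give a smooth solution of

$$v_{ijl}(\theta+\varpi)-v_{ijl}(\theta)=\bar f_{ijl}-f_{ijl}(\theta).$$

Extend $v_{ijl}$ to the sphere, and add to $Q$ the Hermitian part of $\sum\eta^i\sigma^j\mathrm{Op}(v_{ijl})Q^l$. Take the extensions supported close enough to $\Gamma$ that the principal symbol at $\sigma=0$ acquires no new zeros. The new remainder satisfies

$$R\equiv F(\eta,\sigma,Q)\equiv F(\eta,\sigma,Q_t)\pmod{\mathcal I^{K+1}},$$

where $F$ is a homogeneous polynomial of degree $K$ with real constant coefficients. For $K\ge2$ we used $R\in\mathcal I^2$. For $K=1$ we used that no factor $Q$ occurs.

We claim that $F=0$. Otherwise choose a real $\zeta$ with $F(1,\zeta,\cdot)\not\equiv0$, and set $\sigma=\zeta\eta$. Write the ordered eigenvalues of $Q_t$ as $\eta\nu_j(t)$. They are piecewise analytic, and Eq. (11) gives

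$$\dot\nu_j=\eta^{K-1}\left[F(1,\zeta,\nu_j)+O\!\left(\eta(1+|\nu_j|)^{K+1}\right)\right].$$

For a large constant $L$ and small $\eta$, the bracket has a fixed sign on $L<\nu_j<\eta^{-1/(K+2)}$. An eigenvalue starting in this interval can never return to its initial value. By (T4), some eigenvalue does start there. But $Q_1=V^\dagger Q_0V$, so $\nu_j(1)=\nu_j(0)$. This contradiction completes the induction.

If $\Gamma$ has several components, perform the construction for each circle separately. Keep each symbol near its circle, and extend it with a principal symbol that is negative in $D$ and positive outside its closure. By the locality in (T1) and (T2), we again have $R\in\mathcal I^K$.

*Step 3: the projector.* At $\sigma=0$, the operator $Q$ has $N+1$ eigenvalues. Some $\mu_0\in[0,\eta]$ is therefore at distance at least $1/(2N^2)$ from all of them. A gap of this order persists for $|\sigma|\le N^{-3}$, because $\partial_\sigma Q$ is bounded. For large $K$ it also persists for all $Q_t$, since by Eq. (11) eigenvalues with $|\mu|\le\eta^{1/2}$ move with speed $O(\eta^{K/2})$.

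Let $P_t=\mathbf 1(Q_t<\mu_0)$. In an eigenbasis of $Q_t$, the nonzero entries of $\partial_tP_t$ have modulus $|R_{ij}|/|\mu_i-\mu_j|$, with $\mu_i,\mu_j$ on opposite sides of $\mu_0$. There are two cases.

- If either eigenvalue has modulus at most $\eta^{1/2}$, Eq. (11) gives $R_{ij}=O(\eta^{K/2})$.
- Otherwise $|\mu_i-\mu_j|\ge\eta^{1/2}$. The $K$-fold commutator of $Q_t$ with $R$ is $O(\eta^K)$ by (T1), which gives the same bound.

Hence $P=P_0$ satisfies

$$\|V^\dagger PV-P\|=\|P_1-P_0\|=O(\eta^{K/2-3}).$$

Let $W$ be the unitary factor in the polar decomposition of $PVP+(1-P)V(1-P)$. It is analytic, commutes with $P$, and differs from $V$ by $O(\eta^{K/2-3})$. The gap bounds its second $\tau$-derivative by a power of $N$ whose exponent does not depend on $K$. Interpolating between these two bounds gives Eq. (9) for large $K$. Equation (10) follows from Lemma 1 and (T3). ∎

### A.3 Proof of Theorem 1

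Call $\tau$ *$(N,k)$-good* if, for every unit eigenvector of $V(\tau)$, there is an energy interval of length $10C_1\tau^2$ outside which its component has norm at most $N^{-k}$. Call it bad otherwise.

*Step 1: bad periods near a given one.* Fix $\tau_*$ and put $w=C_1\tau_*^2$. For each $e\in w\mathbb Z\cap[-2,2]$, apply Lemma 2 at the energies $e\pm3w$ with exponent $3k$. This gives $P_\pm$ and $W_\pm$.

The eigenphases and eigenvectors of $W_\pm$ can be chosen analytic in $\tau$ and compatible with $P_\pm$ [23]. Write the eigenvalues as $e^{-i\theta}$. By Eqs. (3) and (9), an eigenvector $\psi$ has

$$\partial_\tau\theta/S=\langle\psi|H_*|\psi\rangle+o(1).$$

By Eqs. (5) and (10), this is at most $e-w+o(1)$ for $W_-$ on the range of $P_-$. It is at least $e+w-o(1)$ for $W_+$ on the kernel of $P_+$.

The difference of two such phases thus increases at a rate of at least $Sw$. It changes by only $O(N^{-2})$ across the window $|\tau-\tau_*|\le N^{-3}$. The two eigenvalues can therefore be within $N^{-k}$ of each other only on one interval, of length at most $N^{-k}$. Remove these intervals for all pairs and all $e$. For large $N$ there are at most $N^3$ of them.

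At any remaining $\tau$, let $V\Psi=\lambda\Psi$ with $\|\Psi\|=1$. Then

$$\|(W_--\lambda)P_-\Psi\|\le N^{-3k},\qquad\|(W_+-\lambda)(1-P_+)\Psi\|\le N^{-3k}.$$

The number $\lambda$ is at distance at least $N^{-k}/2$ from one of the two restricted spectra. With Eq. (10), it follows that at least one of

$$\|\mathbf 1(H_{\rm s}\le e-4w)\Psi\|,\qquad\|\mathbf 1(H_{\rm s}\ge e+4w)\Psi\|$$

is at most $3N^{-2k}$. Take the largest grid point $e$ at which the first alternative holds. The second then holds at $e+w$. So $\Psi$ is concentrated in an interval of length $9w$, and $\tau$ is good.

*Step 2: dimension of the exceptional set.* Take $\tau_0\le1$, and divide $(0,\tau_0]$ into $N^3$ equal cells. Keep the cells whose $(N,k)$-bad points can be covered by $N^3$ intervals of length $N^{-k}$. Let $B_N$ be the union of these covers. It consists of at most $N^6$ intervals.

By Step 1, each fixed $\tau$ lies in a kept cell for all large $N$. The set $Z^{(k)}$ of periods that are bad for infinitely many $N$ is therefore contained in $\limsup_NB_N$. Its Hausdorff dimension is at most $7/k$. The sets $Z^{(k)}$ increase with $k$, so each has dimension zero. So does their union $Z_\xi$.

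For $\tau\notin Z_\xi$, Eqs. (3) and (5) now give (a) with the constant $12C_1$.

*Step 3: operator bounds.* Let $X,Y$ be Hermitian with norm at most one, and fix $\delta>0$. Let $\Pi_n,\Pi'_n$ be their spectral projectors on $[n\delta,(n+1)\delta)$. Suppose that $\|\Pi_n\Pi'_{n'}\|\to0$ as $N\to\infty$ whenever $|n-n'|\ge2$.

Rounding both spectra down changes $X-Y$ by at most $\delta$, and turns it into $\delta\sum_{n,n'}(n-n')\Pi_n\Pi'_{n'}$. Each of the sums $\sum_n\Pi_n\Pi'_{n\pm1}$ has norm at most one. Hence

$$\|X-Y\|\le3\delta+o(1). \tag{12}$$

Apply this to $H_{\rm s}$ and $\bar H$ with $\delta=12C_1\tau^2$. By (a), the relevant products have norm at most $\sqrt{N+1}\,N^{-k}$. Together with Weyl's inequality, this proves (b) with $C=37C_1$. Statement (c) follows because $\bar H$ commutes with $V$.

For an arbitrary $\tau\le\tau_0$, Lemma 2 with exponent $k+1$ gives $\|[V^m,P]\|\le2/N$ for $|m|\le N^k$. By Eq. (10), we may then apply Eq. (12) to $H_{\rm s}$ and $V^{-m}H_{\rm s}V^m$, with $\delta=2C_1\tau^2$. This proves the last assertion. ∎

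## Appendix B: Resonant heating

Take $S$ an integer, and restrict to the parity sector spanned by $S_z=-S,-S+2,\dots,S$. In this basis $S_x^2$ is tridiagonal with nonzero off-diagonal entries. Its spectrum is therefore simple, and equals $\{l^2:0\le l\le S\}$. We use the parameters $\alpha=a\tau$ and $\beta=\xi\tau$, so that

$$U=e^{-i\alpha S_z}e^{i\beta S_x^2/S}.$$

**Lemma 3.** *For $\beta$ outside a locally finite set, $U$ has simple spectrum in this sector for every real $\alpha$.*

*Proof.* Consider the algebraic set of $(u,v,\lambda)\in(\mathbb C\setminus\{0\})^3$ for which $u^{S_z}-\lambda v^{S_x^2}$ has a kernel of dimension at least two. A degeneracy of $U$ gives such a point with $v=e^{i\beta/S}$. By Chevalley's theorem, the projection of this set onto $v$ is finite or cofinite. It suffices to exclude a sequence in the set with $v\to0$. We pass to subsequences freely.

For a number $\kappa>0$ to be chosen, let $r\in\{0,\dots,S\}$ minimize $\big|\ln|\kappa\lambda v^{r^2}|\big|$. Choose a kernel vector $\psi\ne0$ with no component on $S_x^2=r^2$. Put

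$$\chi=\kappa u^{S_z}\psi=\kappa\lambda v^{S_x^2}\psi,\qquad\|\psi\|+\|\chi\|=1 .$$

The multipliers $\kappa\lambda v^{l^2}$ tend to zero for $l>r$ and to infinity for $l<r$. In the limit, $\psi$ is supported on $|S_x|>r$ and $\chi$ on $|S_x|<r$, and they are not both zero.

*Case 1: $u\to u_0\ne0,\infty$.* Take $\kappa=1$. Then $\psi=u_0^{-S_z}\chi$, both vectors are nonzero, and $1\le r<S$. Represent the state $S_x=l$ by a multiple of the monomial $X^{S+l}Y^{S-l}$. The form $\chi$ is divisible by $(XY)^{S-r+1}$, and

$$\psi(X,Y)=\chi(\gamma X+\delta Y,\ \delta X+\gamma Y),\qquad\gamma^2-\delta^2=1 .$$

If $\gamma\delta=0$, this substitution preserves $|S_x|$, which is impossible. Otherwise $F(X)=\psi(X,1)$ has two distinct nonzero roots, each of multiplicity at least $S-r+1$.

The support of $\psi$ gives $F=F_1+X^{S+r+1}F_2$, with $\deg F_i\le S-r-1$. The Wronskian $F_1F'-F_1'F$ is $X^{S+r}$ times a polynomial of degree at most $2(S-r-1)$. It has at least $2(S-r)$ nonzero roots, counted with multiplicity, so it vanishes. Then $F_1=0$ or $F$ is proportional to $F_1$. In either case $F$ has at most $S-r-1$ nonzero roots, a contradiction.

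*Case 2: $u\to0$ or $\infty$.* Order the eigenvectors $e_0,\dots,e_S$ of $S_z$ by decreasing $|u^{S_z}|$. Let $j$ index the multiplier of $\kappa u^{S_z}$ whose modulus is closest to one on a logarithmic scale. As $\kappa$ increases, both $r$ and $j$ run from $0$ to $S$ in unit steps, with either choice allowed at a tie. We can therefore arrange $r+j=S$.

In the limit, $\psi\in\operatorname{span}(e_j,\dots,e_S)$ and $\chi\in\operatorname{span}(e_0,\dots,e_j)$. Tridiagonality gives

$$\psi=p_1(S_x^2)e_S,\qquad\chi=p_2(S_x^2)e_0,\qquad\deg p_1\le r,\quad\deg p_2\le S-r .$$

Both $e_0$ and $e_S$ overlap every eigenvector of $S_x^2$ in the sector. The supports then force $p_1$ to have $r+1$ roots and $p_2$ to have $S-r+1$ roots. So $\psi=\chi=0$, a contradiction. ∎

*Proof of Theorem 3.* Fix any rectangle $|\alpha-\alpha_0|\le\ell$, $\beta_0\le\beta\le\beta_0+\ell$ inside the parameter region.

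*Step 1: a special mode.* Label the eigenphases of $U$ in the sector so that $\theta_0\le\dots\le\theta_S\le\theta_0+2\pi$ and $\sum_j\theta_j=-\beta\operatorname{tr}S_x^2/S$. This labeling is unique and Lipschitz in $(\alpha,\beta)$. Since $\operatorname{tr}S_x^2=S(S+1)(2S+1)/6$,

$$\theta_0/S=-\beta/3+O(1/S). \tag{13}$$

Where the spectrum is simple, the corresponding mode $\Phi$ satisfies

$$\partial_\alpha\theta_0/S=\langle s_z\rangle_\Phi,\qquad\partial_\beta\theta_0/S=-\langle s_x^2\rangle_\Phi .$$

Consider the Lipschitz function

$$G(\beta)=\max_{|\alpha-\alpha_0|\le\ell}\left[\theta_0/S-S^{-1/2}(\alpha-\alpha_0)^2\right].$$

By Eq. (13), the maximum is interior for large $S$, and $G(\beta_0+\ell)-G(\beta_0)=-\ell/3+O(1/S)$. By Lemma 3, for almost every $\beta$ the spectrum at the maximizer is simple. There $\langle s_z\rangle_\Phi=O(S^{-1/2})$ and $G'(\beta)=-\langle s_x^2\rangle_\Phi$.

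For every large $S$, the rectangle therefore contains a point with a mode that is nondegenerate in the sector and satisfies

$$\langle s_z\rangle_\Phi=o(1),\qquad\langle s_x^2\rangle_\Phi\le\tfrac13+o(1).$$

*Step 2: its energy spread.* Along a subsequence, the parameters and the Husimi distributions of these modes converge. By (T2), the limiting measure is invariant under the classical map of $U$. Averages over it satisfy $\langle z\rangle=0$, $\langle x^2\rangle\le1/3$ and $\langle\{xy,h\}\rangle=O(\tau)$. From Eq. (6),

$$\{xy,h\}=a(2x^2+3z^2-1)-2zh .$$

Let $\varsigma$ be the standard deviation of $h$, so that $|\langle zh\rangle|\le\varsigma$. The variance of $x^2$ is at most $\langle x^2\rangle(1-\langle x^2\rangle)\le2/9$. Since $az=h+\xi x^2$,

$$a\langle z^2\rangle^{1/2}\le\varsigma+\xi\sqrt2/3.$$

For $\xi\le1/4$ we have $a\ge3/8$ and $\xi/a\le2/3$. Hence

$$\tfrac13\le1-2\langle x^2\rangle=3\langle z^2\rangle+O(\varsigma+\tau)\le\tfrac8{27}+O(\varsigma+\tau),$$

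with absolute constants. Thus $\varsigma\ge3c$ for $\tau<\tau_1$, where $c,\tau_1>0$ are absolute. Since $\|H_+-H_{\rm s}\|=O(\tau)$, we may decrease $\tau_1$ so that $\Psi=e^{-iTB/2}\Phi$ has energy spread at least $2c$ for large $S$ in the subsequence.

*Step 3: heating.* The operator $H_{\rm s}$ preserves the sector, and $\Psi$ is nondegenerate there. The average of $V^{-m}H_{\rm s}V^m\Psi$ over $m$ therefore converges to $\langle H_{\rm s}\rangle_\Psi\Psi$. It follows that

$$\sup_m\Delta_N(m)\ge\|(H_{\rm s}-\langle H_{\rm s}\rangle_\Psi)\Psi\|\ge2c .$$

For each $n$, the set of parameters at which $\Delta_N(m)>c$ for some $m$ and some $N\ge n$ is open. We have shown that it meets every rectangle. By Baire's theorem, the intersection of these sets is a dense $G_\delta$. ∎

## Appendix C: Other collective-spin models

Let $H_1,H_2$ be any fixed Hermitian polynomials in $\mathbf s$, and fix $\xi$. Suppose that $h$ has only nondegenerate critical points, and that the period is not constant on any family of closed orbits. Then the conclusions of Theorem 1 hold at this $\xi$, with constants depending on the model.

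We may rescale so that the Hamiltonians have norm at most one. Equation (5) holds up to a constant, by Eq. (4) and (T1), and that constant can be absorbed in $C_1$. Only Steps 1–3 of Lemma 1 used the form of $h$, and they are replaced as follows.

The gradient bound follows from the Morse lemma. For orbits near a separatrix, at energies at least $L\tau^2$ from the critical values, the logarithmic terms in the period have derivatives of one sign. There $|\mathcal T'|$ is large.

On the remaining orbits, the function $\mathcal T'$ for $h$ is analytic up to the extrema and not identically zero. Locally, one of its derivatives of bounded order is therefore bounded away from zero, and the same holds for $g$. The energies at which $|\mathcal T'|<\tau^b$ on one of these orbits of $g$ thus have total length $o(\tau^2)$, for a large $b$ that depends only on $h$. Choose $E=e+O(\tau^2)$ outside this set.

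Step 4 of Lemma 1 needs only such a power-law lower bound on the twist. Sections A.2 and A.3 then apply unchanged.
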